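# A short proof of global well-posedness for full compressible MHD with vacuum in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen and Wang proved that the three-dimensional heat-conducting compressible MHD system with slip boundary conditions has a unique global classical solution, which decays exponentially, for data of small energy with large oscillations and vacuum. We give a short proof of their theorem. It uses only linear elliptic, parabolic and transport theory, and it includes local existence and uniqueness.

## 1. The theorem and what is new

Let $\Omega\subset\mathbb R^3$ be bounded, smooth and simply connected, with outer normal $n$. Fix $\mu,\nu,\kappa,R>0$, $\gamma>1$ and $\lambda\ge-2\mu/3$. Put $\beta=2\mu+\lambda$, $c_v=R/(\gamma-1)$, $\dot\varphi=\varphi_t+u\cdot\nabla\varphi$, $P=R\rho\theta$, $J=\operatorname{curl}H$, and
$$Lu=-\beta\nabla\operatorname{div}u+\mu\operatorname{curl}\operatorname{curl}u,\qquad Q=\lambda(\operatorname{div}u)^2+\tfrac\mu2|\nabla u+\nabla u^T|^2+\nu|J|^2\ge0 .$$
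The system is
$$\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0, &&\rho\dot u+Lu+\nabla P=J\times H,\\
&H_t-\nu\Delta H=\operatorname{curl}(u\times H),\quad \operatorname{div}H=0,\qquad &&c_v\rho\dot\theta-\kappa\Delta\theta=f:=Q-P\operatorname{div}u,
\end{aligned}\tag{1.1}$$
with boundary conditions
$$u\cdot n=H\cdot n=\partial_n\theta=0,\qquad \operatorname{curl}u\times n=\operatorname{curl}H\times n=0 .\tag{1.2}$$
We write $U=(u,H)$ and $V=(u,H,\theta)$. The $L^p(\Omega)$ norm is $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$, and $\bar\varphi$ is the mean of $\varphi$. A constant is *structural* if it depends only on $\Omega$, the physical constants, and the numbers $M,\hat\rho$ below.

**Theorem.** *Let $3<q<6$, $M>0$ and $\hat\rho>2$. Assume that*

- *$\rho_0\in W^{2,q}$, $\rho_0\ge0$, $\sup\rho_0<\hat\rho$, $\bar\rho_0=1$, and $0\le\theta_0\in H^1$;*
- *$u_0,H_0\in H^2$ satisfy (1.2), $\operatorname{div}H_0=0$, and $\|\nabla u_0\|,\|\nabla H_0\|\le M$;*
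- *for some $g\in L^2$,*
$$Lu_0+R\nabla(\rho_0\theta_0)-\operatorname{curl}H_0\times H_0=\sqrt{\rho_0}\,g.\tag{1.3}$$

*There is a structural $\varepsilon_0>0$ such that, if*
$$E_0:=\int\big(\rho_0|u_0|^2+|H_0|^2+(\rho_0-1)^2+\rho_0(\theta_0-1)^2\big)\le\varepsilon_0,$$
*then (1.1)–(1.2) has a unique global classical solution with the following properties. The initial values of $(\rho,\rho u,\rho\theta,H)$ are attained in $L^1$, $0\le\rho\le2\hat\rho$, $\theta\ge0$, and for $0<\tau<T<\infty$ and $1\le p<6$,*
$$\begin{aligned}
&\rho\in C([0,T];W^{2,q}),\qquad u\in C([0,T];W^{1,p})\cap L^\infty(0,T;H^2)\cap L^\infty(\tau,T;W^{3,q}),\\
&H\in C([0,T];H^2),\qquad \theta\in C([\tau,T];W^{3,p}),\qquad H,\theta\in L^\infty(\tau,T;H^4),\\
&U_t\in L^2(0,T;H^1),\qquad V_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1).
\end{aligned}\tag{1.4}$$
*Moreover, there is a constant $\theta_\infty>0$ such that, for $1\le p<\infty$ and $t>0$,*
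$$\|\rho-1\|_p+\|u\|_{W^{1,6}}+\|H\|_{H^2}+\|\theta-\theta_\infty\|_{H^2}\le \frac{Ce^{-\eta t}}{\min(1,t)},\tag{1.5}$$
*where $C,\eta>0$ depend only on $p$ and structural constants.*

This contains the main theorem of Chen, Chen and Wang [3, Theorem 1.1]. They assume that $\theta_0\le\hat\theta$ and that
$$C_0=\int\Big(\tfrac12\rho_0|u_0|^2+\tfrac12|H_0|^2+RG(\rho_0)+c_v\rho_0(\theta_0-\ln\theta_0-1)\Big),\qquad G(\rho)=\rho\ln\rho-\rho+1,$$
is small. Taylor's formula gives $E_0\le C(\hat\rho,\hat\theta)C_0$. Their decay estimate is printed for $t>0$ without the factor $\min(1,t)^{-1}$, but is proved for $t\ge1$. It cannot hold uniformly down to $t=0$, where it would bound $\|H_0\|_{H^2}$ in terms of $M$.

**Earlier work.** The small-energy theory goes back to Hoff [7]. Classical solutions with vacuum in $\mathbb R^3$ are due to Huang, Li and Xin [9] for barotropic fluids, and to Huang and Li [8] with heat conduction. In bounded domains with slip conditions, Cai and Li [2] treated barotropic fluids, Chen, Huang and Shi [4] barotropic MHD, and Li, Lü and Wang [11] heat-conducting fluids.

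The only proof I know for (1.1) is that of [3], which follows [11]. It bootstraps the density and four functionals, three of which must stay below prescribed powers of $C_0$. It also uses two entropy estimates, estimates of boundary integrals, the Bogovskii operator, and four lemmas of higher-order estimates. The recent barotropic work of Xu and Zhong [16] still uses the boundary integrals and the Bogovskii operator.

**What is new.** The contribution is the proof, which makes four simplifications.

1. One Lyapunov inequality gives both smallness and decay. The large initial gradient becomes small within time $\varepsilon^{2/3}$, where $\varepsilon$ bounds $E_0$. Neither the entropy inequality nor the Bogovskii operator is needed (§3).
2. We differentiate the *weak* formulation along the flow, for $u$ and $H$ together. No boundary integral has to be estimated (§4).
3. The $W^{2,q}$ bound for $\rho$ is read off from an explicitly solvable Bernoulli equation. It requires no estimate of $\nabla^3u$ or $u_{tt}$ (§5).
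4. One linearized energy estimate gives all the remaining regularity, and also uniqueness (§6–7).

Several ingredients are borrowed. The effective flux and the time-weighted material derivative estimates are Hoff's [7], and the coupling of $\dot u$ with $\dot\theta$ follows [8]. The effective velocity appears in [14], estimates at the level of §3 in [10], and the logarithmic argument for $\nabla\rho$ in [9]. Choosing a good time by averaging is Leray's argument for eventual regularity. The tangent correction of $\dot u$ is from [2]. Transporting $\ln\rho+\beta^{-1}\Delta^{-1}\operatorname{div}(\rho u)$ is an idea of Lions, Vaigant–Kazhikhov and Desjardins; see [5]. For two-dimensional barotropic flow, Fan, Jiang, Li and Lü [6] use the same corrected test function as §4 and a commutator identity equivalent to the one in Lemma 5.

## 2. Linear tools

Set $AU=(Lu,-\nu\Delta H)$, $\mathcal AV=(AU,-\kappa\Delta\theta)$, $m=\operatorname{diag}(\rho,1)$ and $\mathfrak m=\operatorname{diag}(\rho,1,c_v\rho)$. Let $\mathcal U$ be the space of pairs of $H^1$ fields tangent to $\partial\Omega$, and let $\mathcal V=\mathcal U\times H^1$. The operator $A$ with conditions (1.2) corresponds to the symmetric form on $\mathcal U$ given by
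$$a(U,U)=\int\mathbb A\nabla U:\nabla U:=\int\big(\beta(\operatorname{div}u)^2+\mu|\operatorname{curl}u|^2+\nu(\operatorname{div}H)^2+\nu|J|^2\big).$$
We have $J\times H=\operatorname{div}\mathbb T$, where $\mathbb T=H\otimes H-\frac12|H|^2I$, and $\int\operatorname{div}\mathbb T\cdot\phi=-\int\mathbb T:\nabla\phi$ for tangent $\phi$. The equations for $V$ read
$$\mathfrak mV_t+\mathcal AV=\mathcal G(\rho,V):=\big(\operatorname{div}\mathbb T-\rho u\cdot\nabla u-\nabla P,\ \operatorname{curl}(u\times H),\ f-c_v\rho u\cdot\nabla\theta\big).\tag{2.1}$$

For a vector field $X$, let $\mathcal NX$ be the mean-zero function with $\int(\nabla\mathcal NX-X)\cdot\nabla\varphi=0$ for all $\varphi$. It vanishes on tangent divergence-free fields, and in particular on $\operatorname{curl}X$ when $X\times n=0$ on $\partial\Omega$.

Besides the Sobolev, Gagliardo–Nirenberg and compactness theorems, we use four linear facts.

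**(T1) Elliptic estimates** [1, 12, 15]. The form $a$ is coercive on $\mathcal U$. Under (1.2), for $k\ge0$ and $1<p<\infty$,
$$\|U\|_{W^{k+2,p}}\le C\|AU\|_{W^{k,p}},\qquad \|\nabla\theta\|_{W^{k+1,p}}\le C\|\Delta\theta\|_{W^{k,p}}.$$
Also, $\mathcal N:W^{k,p}\to W^{k+1,p}$ is bounded.

**(T2) Logarithmic estimate** [2, Lemma 2.7]. Under (1.2),
$$\|\nabla u\|_\infty\le C(\|\operatorname{div}u\|_\infty+\|\operatorname{curl}u\|_\infty)\ln(e+\|\nabla^2u\|_6)+C\|\nabla u\|+C.$$

**(T3) Transport**, by the method of characteristics. Let $p>3$ and $k\in\{1,2\}$, and let $u\in L^1(0,T;W^{2,p})$ be tangent. If $y(0)\in W^{k,p}$ and $h\in L^1(0,T;W^{k,p})$, then $\dot y=h$ has a unique solution in $C([0,T];W^{k,p})$, bounded in terms of these norms.

**(T4) Parabolic estimate** [13]. Let $\mathbb E(I)=W^{1,6}(I;L^6)\cap L^6(I;W^{2,6})$, and let $\rho$ be continuous and positive on $\overline\Omega\times[0,T]$. For $\mathcal F\in L^6(\Omega\times(0,T))$, the problem $\mathfrak mW_t+\mathcal AW=\mathcal F$, $W(0)=0$, with conditions (1.2), has a unique solution in $\mathbb E(0,T)$, and $\|W\|_{\mathbb E}\le C\|\mathcal F\|_{L^6}$. The constant depends on bounds for $T$, $\rho$, $1/\rho$ and the modulus of continuity of $\rho$. (The complementing condition follows from the energy identity for the frozen half-space problem.) The embedding $\mathbb E\subset C([0,T];C^1(\overline\Omega))$ is compact. Its norm is uniform in $T\le1$ on functions vanishing at $t=0$.

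If $\rho\ge0$ is bounded and $\bar\rho=1$, Poincaré's inequality gives
$$\|\varphi-\overline{\rho\varphi}\|_{H^1}\le C\|\nabla\varphi\|,\qquad\|\varphi\|_{H^1}\le C(\|\nabla\varphi\|+\|\sqrt\rho\varphi\|).\tag{2.2}$$

We estimate solutions without vacuum. They are supplied by the following routine lemma, proved in §8.

**Lemma 1.** *Let $\rho_0,V_0\in W^{2,6}$ satisfy $\inf\rho_0>0$, $\theta_0\ge0$, $\operatorname{div}H_0=0$ and (1.2). There is a solution with $0<\rho\in C([0,T];W^{1,6})$ and $V\in\mathbb E(0,T)$, where $T>0$ depends only on a bound for $\|1/\rho_0\|_\infty+\|\rho_0\|_{W^{1,6}}+\|V_0\|_{W^{2,6}}$.*

*Every solution in this class, for any $T$, satisfies $\theta\ge0$ and, for $\tau>0$,*
$$\rho\in C([0,T];W^{2,6}),\qquad V_t\in\mathbb E(\tau,T),\qquad V_{tt}\in L^2(\tau,T;\mathcal V)\cap H^1(\tau,T;\mathcal V').$$
*Also, $\liminf_{t\to0}\|\sqrt m\,U_t\|$ is bounded in terms of $\|\rho_0\|_\infty$, $\|U_0\|_{H^2}$ and $\|g\|$, with $g$ defined by (1.3).*

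We call these solutions *regular*.

## 3. The Lyapunov inequality

Consider a regular solution with $\bar\rho_0=1$, $\rho_0\le\hat\rho$, $\|\nabla U_0\|\le2M$ and $E_0\le\varepsilon$. Put $\Theta=\overline{\rho\theta}$ and $\vartheta=\theta-\Theta$. Until Lemma 4 we assume that on $[0,T]$
$$\rho\le2\hat\rho,\qquad \tfrac12\le\Theta\le2,\qquad\|H\|_3\le1.\tag{3.1}$$
In §3–4 the constants in $\lesssim$ and $\approx$, the constants $c>0$, and the smallness required of $\varepsilon$ are all structural.

Let $\pi$ solve $\beta\Delta\pi=P-\bar P$ with $\partial_n\pi=0$ and $\bar\pi=0$. The effective velocity $v=u-\nabla\pi$ satisfies the same boundary conditions as $u$, and
$$Lv=J\times H-\rho\dot u,\qquad \beta\operatorname{div}(u-v)=P-\bar P=R\rho\vartheta+R\Theta(\rho-1).\tag{3.2}$$
Define
$$E=\int\Big(\tfrac12\rho|u|^2+\tfrac12|H|^2+R\Theta G(\rho)+\frac{c_v}{2\Theta}\rho\vartheta^2\Big),\qquad Y=E+\|\nabla U\|^2,$$
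$$Z=\|\nabla V\|^2+\|\sqrt\rho\dot u\|^2+\|H_t\|^2+\|H\|_{H^2}^2 .$$
Note that $G(\rho)\approx(\rho-1)^2$, $\|\vartheta\|_6\lesssim\|\nabla\theta\|$, $\|J\times H\|\le\|J\|_6$ and $c_v\Theta'=\bar f$. Hence (3.2) and (T1) give, in turn,
$$\|P-\bar P\|^2\lesssim E,\quad |\Theta'|\lesssim Y,\quad\|v\|_{H^2}^2\lesssim Z,\quad Y\lesssim Z,\quad\|\nabla U\|_6^2\lesssim Z+\|\rho-1\|_6^2.\tag{3.3}$$
For $Y\lesssim Z$, solve the second identity in (3.2) for $\rho-1$.

The nonlinear terms are controlled by $\Gamma=\|\nabla U\|(\|\nabla U\|_3+\|\rho\vartheta\|_3)$. Interpolating $L^3$ between $L^2$ and $L^6$ gives
$$\Gamma^2+Y^2\lesssim\mathcal R:=Y^{3/2}(1+Z^{1/2}).\tag{3.4}$$

**Lemma 2.** *Let $t_0=\min(T,\varepsilon^{2/3})$. There is a structural $\alpha>0$ such that, for small $\varepsilon$,*
$$Y\lesssim e^{-6\alpha t},\qquad E\lesssim\varepsilon^{1/3},\qquad\int_0^Te^{6\alpha t}Z\,dt\lesssim1,\qquad\int_{t_0}^TZ\,dt\lesssim\varepsilon^{1/3}.$$

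*Proof.* Testing the equations by $U$, $G'(\rho)$ and $\vartheta$, and using $\int\rho\vartheta=0$, gives
$$\tfrac12\tfrac d{dt}\|\sqrt mU\|^2+a(U,U)=\int(P-\bar P)\operatorname{div}u,\tag{3.5}$$
$$\tfrac d{dt}\int G(\rho)=-\int(\rho-1)\operatorname{div}u,\qquad \tfrac{c_v}2\tfrac d{dt}\int\rho\vartheta^2+\kappa\|\nabla\theta\|^2=\int f\vartheta .$$
The quadratic coupling terms cancel in $E'$:
$$E'+a(U,U)+\frac\kappa\Theta\|\nabla\theta\|^2=\frac1\Theta\int(Q-R\rho\vartheta\operatorname{div}u)\vartheta+O(|\Theta'|E).$$
The right side is $\lesssim\Gamma\|\nabla\theta\|+Y^2$. Therefore
$$E'+c\|\nabla V\|^2\lesssim\mathcal R.\tag{3.6}$$
Squaring the equation for $H$ gives
$$\nu\tfrac d{dt}\|J\|^2+\|H_t\|^2+\nu^2\|\Delta H\|^2=\|\operatorname{curl}(u\times H)\|^2\lesssim\Gamma^2.\tag{3.7}$$

Next, $P_t=-\operatorname{div}(Pu)+(\gamma-1)(\kappa\Delta\theta+f)$. Inserting this in $\beta\|\nabla\pi_t\|^2=-\int P_t\pi_t$ yields
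$$\|\nabla\pi_t\|\lesssim\|Pu\|+\|\nabla\theta\|+\|f\|_{6/5}\lesssim\|\nabla V\|+\Gamma .$$
Set $I=\int(\frac12Lv-J\times H)\cdot v$. Testing (3.2) by $v_t=\dot u-u\cdot\nabla u-\nabla\pi_t$ gives
$$I'+\|\sqrt\rho\dot u\|^2=\int\rho\dot u\cdot(u\cdot\nabla u+\nabla\pi_t)+\int\mathbb T_t:\nabla v\lesssim Z^{1/2}(\|\nabla V\|+\|H_t\|+\Gamma).\tag{3.8}$$
Here the last integral is bounded by $C\|H\|_3\|H_t\|\|\nabla v\|_6$.

Let $\mathcal L=I+K(E+\nu\|J\|^2)$ with $K$ large. Since $\|u-v\|_{H^1}^2\lesssim E$ and $|\int(J\times H)\cdot v|\le\|J\|\|v\|_6$, we have $\mathcal L\approx Y$. Adding (3.6)–(3.8) with these weights gives $\mathcal L'+cZ\lesssim\mathcal R$. By Young's inequality,
$$\mathcal L'+cZ\le C(\mathcal L^{3/2}+\mathcal L^3),\qquad\mathcal L\lesssim Z.\tag{3.9}$$

Since $\mathcal L(0)\lesssim1$, (3.9) bounds $\mathcal L$ and $\int Z\,dt$ on an initial interval of structural length, hence on $[0,t_0]$. On $[0,t_0]$, (3.6) gives $E\lesssim\varepsilon+t_0^{1/2}\lesssim\varepsilon^{1/3}$. Then (3.5) gives
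$$\int_0^{t_0}\|\nabla U\|^2dt\lesssim\varepsilon+t_0\varepsilon^{1/3}\lesssim\varepsilon.$$
If $t_0=T$, we are done. Otherwise $t_0=\varepsilon^{2/3}$, so $\mathcal L(t_1)\lesssim\varepsilon^{1/3}$ at some $t_1\le t_0$. While $\mathcal L$ is small, the right side of (3.9) is at most $cZ/2$. Thus $\mathcal L$ decreases after $t_1$, and $\mathcal L'+6\alpha\mathcal L+cZ/4\le0$ there for a structural $\alpha>0$. Integration completes the proof. ∎

In particular,
$$\|H\|_3^2\lesssim(EY)^{1/2}\lesssim\varepsilon^{1/6},\qquad|\Theta-1|\lesssim\varepsilon^{1/2}+\int_0^TY\,dt\lesssim\varepsilon^{1/3}.\tag{3.10}$$

## 4. Material derivatives and the density bound

Put
$$\Lambda=Z+e^{-2\alpha t},\qquad\ell=(\Lambda+\Lambda^2)^{1/2},\qquad S=\|\dot U\|_{H^1}^2+\|\sqrt\rho\dot\theta\|^2+\ell^2 .$$
Since $\|\rho-1\|_6^2\lesssim Y^{1/3}$, Lemma 2 and (3.3) give
$$\|U\|_{H^1}\lesssim1,\qquad\|U\|_{W^{1,6}}^2+\|\sqrt m\dot U\|^2\lesssim\Lambda,\qquad\|\theta\|_6^2\lesssim1+\Lambda,\qquad\int_0^Te^{\alpha t}\Lambda\,dt\lesssim1.\tag{4.1}$$
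Hence $\|f\|\lesssim\ell$, and (T1) gives
$$\|\vartheta\|_{H^2}\lesssim\|\sqrt\rho\dot\theta\|+\ell,\qquad\|v\|_{W^{2,6}}+\|H\|_{W^{2,6}}\lesssim S^{1/2}.\tag{4.2}$$

Let $\Lambda_0=\liminf_{t\to0}\Lambda\ge1$. By Lemma 1 and the equation for $H$, it is bounded in terms of $\|U_0\|_{H^2}$, $\|\theta_0\|_{H^1}$ and $\|g\|$. Set
$$\sigma=\min(1,t+1/\Lambda_0),\qquad\sigma_0=\min(1,t).$$
The weight $\sigma$ gives structural bounds for $t>0$ and data-dependent bounds up to $t=0$ in a single estimate.

**Lemma 3.** *For small $\varepsilon$,*
$$\sup_t\sigma e^{\alpha t}\Lambda+\int_0^T\sigma e^{\alpha t}S\,dt\lesssim1,\tag{4.3}$$
$$\sup_t\sigma_0\sigma e^{\alpha t}\|\sqrt\rho\dot\theta\|^2+\int_0^T\sigma_0\sigma e^{\alpha t}\|\dot\theta\|_{H^1}^2dt\lesssim1.\tag{4.4}$$

*Proof. Step 1: differentiating a weak formulation.* Write $\varphi^\sharp=\varphi_t+\operatorname{div}(\varphi u)$, componentwise. Then
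$$(\rho\varphi)^\sharp=\rho\dot\varphi,\qquad \tfrac d{dt}\int\varphi\psi=\int(\varphi^\sharp\psi+\varphi\dot\psi),\qquad(\nabla\varphi)^\sharp=\nabla\dot\varphi+O(|\nabla u||\nabla\varphi|).$$
Extend $n$ smoothly to $\overline\Omega$. Put $B\phi=((u\cdot\nabla n)\cdot\phi)\,n$, and let $B$ act on each member of a pair. For tangent $\phi$, on $\partial\Omega$ we have
$$(u\cdot\nabla\phi+B\phi)\cdot n=u\cdot\nabla(\phi\cdot n)=0.$$

Suppose that $\int(b\cdot\Phi+\Sigma:\nabla\Phi)=0$ for all $\Phi\in\mathcal U$ and all $t$. For a fixed smooth $\Phi\in\mathcal U$, differentiate this identity in $t$ and subtract the identity for the admissible test function $u\cdot\nabla\Phi+B\Phi$. Since $u\cdot n=0$, the result is
$$\int(b^\sharp\cdot\Phi+\Sigma^\sharp:\nabla\Phi)=\int\big(\Sigma_{ij}\,\partial_ju^k\,\partial_k\Phi^i+b\cdot B\Phi+\Sigma:\nabla(B\Phi)\big).\tag{4.5}$$
By density this holds for all $\Phi\in\mathcal U$. For a scalar identity valid on all of $H^1$, the same formula holds with $B=0$.

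*Step 2: the estimate for $\dot U$.* The equations for $U$ have this weak form, with
$$b=m\dot U-N,\qquad N=(J\times H,\ H\cdot\nabla u-H\operatorname{div}u),\qquad\Sigma=\mathbb A\nabla U-(PI,0).$$
In (4.5) take $\Phi=\Psi:=\dot U+BU\in\mathcal U$. By (4.1), $\|BU\|_{H^1}+\|\sqrt m\Psi\|\lesssim\Lambda^{1/2}$. With $m^\sharp=\operatorname{diag}(0,\operatorname{div}u)$,
$$\int b^\sharp\cdot\Psi=\tfrac12\tfrac d{dt}\|\sqrt m\Psi\|^2+\int\big(m^\sharp(\dot U-\tfrac12\Psi)-N^\sharp-m(BU)^{\cdot}\big)\cdot\Psi .$$
Hölder's inequality and (4.1) bound the error terms:
$$\begin{aligned}
\|m^\sharp(\dot U-\tfrac12\Psi)\|_{6/5}&\lesssim\|\nabla u\|_3\Lambda^{1/2}\lesssim\ell,\\
\|N^\sharp\|_{6/5}&\lesssim\|\dot H\|\|\nabla U\|_3+\|H\|_3(\|\nabla\dot U\|+\|\nabla U\|_4^2)\lesssim\ell+\|H\|_3S^{1/2},\\
\Big|\int m(BU)^\cdot\cdot\Psi\Big|&\lesssim(\|U\|_3\|\dot U\|_6+\|U\|_6^3)\|\sqrt m\Psi\|\lesssim\ell S^{1/2},\\
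\|\Sigma^\sharp-\mathbb A\nabla\Psi\|&\lesssim\|\nabla U\|_4^2+\|\nabla(BU)\|+\|\rho\dot\theta\|\lesssim\ell+\|\sqrt\rho\dot\theta\| .
\end{aligned}$$
The right side of (4.5) is $\lesssim(\|\Sigma\|_3+\|b\|)\|u\|_{W^{1,6}}\|\Psi\|_{H^1}\lesssim\ell S^{1/2}$. Altogether,
$$\tfrac12\tfrac d{dt}\|\sqrt m\Psi\|^2+a(\Psi,\Psi)\lesssim(\ell+\|\sqrt\rho\dot\theta\|)S^{1/2}+\|H\|_3S .$$
The form $a$ is coercive, and $\|H\|_3$ is small by (3.10). Hence
$$\tfrac d{dt}\|\sqrt m\Psi\|^2+cS\lesssim\ell^2+\|\sqrt\rho\dot\theta\|^2.\tag{4.6}$$

*Step 3: proof of (4.3).* By (4.1) and (4.2),
$$\|Q^\sharp\|_{6/5}+\big\||\nabla u||\nabla\theta|\big\|\lesssim\|\nabla U\|_3(\|\nabla\dot U\|+\|\nabla U\|_4^2+\|\nabla\theta\|_6)\lesssim(\Lambda S)^{1/2}.\tag{4.7}$$
Testing the temperature equation by $\dot\theta$ therefore gives
$$\begin{aligned}
\tfrac d{dt}\int\big(\tfrac\kappa2|\nabla\theta|^2-Q\theta\big)+c_v\|\sqrt\rho\dot\theta\|^2
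&=-\int(Q^\sharp+R\rho\dot\theta\operatorname{div}u)\theta+O\Big(\int|\nabla u||\nabla\theta|^2\Big)\\
&\lesssim\ell S^{1/2}.
\end{aligned}$$
Add a large multiple $K_1$ of this to (4.6), and set
$$y=\|\sqrt m\Psi\|^2+K_1\int\big(\tfrac\kappa2|\nabla\theta|^2-Q\theta\big)+K_2e^{-2\alpha t}.$$
Then $y'+cS\lesssim\Lambda+\Lambda^2$.

For large $K_2$ we have $y\approx\Lambda$. Indeed,
$$\int Q\theta\lesssim Y+\Gamma\|\nabla\theta\|,\qquad\|H_t\|+\|H\|_{H^2}\lesssim\|\dot H\|+\Gamma,\qquad\|BU\|^2\lesssim Y,$$
and by (3.4) and Lemma 2, $\Gamma^2\le\delta\Lambda+C_\delta e^{-2\alpha t}$ for every $\delta>0$. Consequently
$$(\sigma e^{\alpha t}y)'+c\,\sigma e^{\alpha t}S\lesssim e^{\alpha t}\Lambda+\Lambda\cdot\sigma e^{\alpha t}y .$$
Since $\liminf_{t\to0}\sigma y\lesssim1$, Gronwall's inequality and (4.1) give (4.3).

*Step 4: proof of (4.4).* Use the scalar form of (4.5) with $b=c_v\rho\dot\theta-f$, $\Sigma=\kappa\nabla\theta$ and $\Phi=\dot\theta$. We have
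$$f^\sharp=Q^\sharp-R\rho\dot\theta\operatorname{div}u-P(\operatorname{div}u)^\cdot,\qquad\text{so}\qquad\|f^\sharp\|_{6/5}^2\lesssim(1+\Lambda)S.$$
With (4.7) and (2.2), this gives
$$\tfrac d{dt}\|\sqrt\rho\dot\theta\|^2+c\|\dot\theta\|_{H^1}^2\lesssim(1+\Lambda)S.$$
Multiply by $\sigma_0\sigma e^{\alpha t}$. The derivative of this weight is $\lesssim\sigma e^{\alpha t}$, and $\sigma_0(1+\Lambda)\lesssim1$ by (4.3). Since $\sigma\|\sqrt\rho\dot\theta\|^2$ is integrable, the initial term vanishes along a sequence $t\to0$. Integration and (4.3) give (4.4). ∎

**Lemma 4.** *For small $\varepsilon$, (3.1) holds as long as the regular solution exists, and*
$$\|\rho-1\|^2+|\Theta'|\lesssim e^{-6\alpha t},\qquad\|u\|_{W^{1,6}}^2+\|H\|_{H^2}^2+\|\vartheta\|_{H^2}^2\lesssim\sigma_0^{-2}e^{-\alpha t}.\tag{4.8}$$

*Proof.* Assume (3.1) on $[0,T]$. We use (3.2), (3.3), (4.2) and the inequality $\|\varphi\|_\infty^2\lesssim\|\varphi\|_6\|\varphi\|_{W^{1,6}}$. Wherever $\rho\ge1$, they give
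$$(\ln\rho)^\cdot=-\operatorname{div}u\lesssim\|\operatorname{div}v\|_\infty+\|\vartheta\|_\infty\lesssim(ZS)^{1/4}.$$
On any subinterval, Hölder's inequality and (4.3) give
$$\int(ZS)^{1/4}dt\lesssim\Big(\int Z\,dt\Big)^{1/4}\Big(\int(\sigma_0e^{\alpha t})^{-1/2}dt\Big)^{1/2}.$$
Both factors are bounded. The second is $\lesssim\varepsilon^{1/6}$ on $[0,t_0]$, and the first is $\lesssim\varepsilon^{1/12}$ on $[t_0,T]$. Integrating along trajectories yields $\rho\le\hat\rho\exp(C\varepsilon^{1/12})$.

Together with (3.10), this makes every inequality in (3.1) strict. They are also strict at $t=0$, so (3.1) persists by continuity. Finally, (4.8) follows from Lemmas 2 and 3 with (3.3), (4.1) and (4.2). ∎

We now fix such an $\varepsilon$ and set $\varepsilon_0=\varepsilon/2$.

## 5. Derivatives of the density

From now on, constants may also depend on bounds for $T$, $\|\rho_0\|_{W^{2,q}}$, $\|U_0\|_{H^2}$, $\|\theta_0\|_{H^1}$ and $\|g\|$. They do not depend on $\inf\rho_0$. We write $L^rX$ for $L^r(0,T;X)$, and statements of membership include such a bound.

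With this convention $\sigma\gtrsim1$, so Lemma 3 and (4.2) give
$$\Lambda\in L^\infty,\qquad S\in L^1,\qquad\theta\in L^\infty H^1\cap L^2H^2,\qquad\sqrt t\,\theta\in L^\infty H^2,\qquad\sqrt t\,\dot\theta\in L^2H^1.\tag{5.1}$$

Let $y=e+\|\nabla\rho\|_6$. From $u=v+\nabla\pi$ and (4.2),
$$\|\operatorname{div}u\|_\infty+\|\operatorname{curl}u\|_\infty\lesssim(1+S)^{1/2},\qquad\|u\|_{W^{2,6}}\lesssim S^{1/2}+\|\nabla P\|_6\lesssim(1+S)^{1/2}y .$$
The continuity equation and (T2) then give
$$y'\lesssim\|\nabla u\|_\infty\,y+\|u\|_{W^{2,6}}\lesssim(1+S)\,y\ln y.$$
Hence $y\lesssim1$. By (T1) and $U_t=\dot U-u\cdot\nabla U$,
$$\rho\in L^\infty W^{1,6},\qquad U\in L^\infty H^2\cap L^2W^{2,6},\qquad U_t\in L^2H^1,\qquad H\in L^2H^3.\tag{5.2}$$

Let $s=3/2-3/q$, so that $s<1$. Interpolating $L^q$ between $L^2$ and $L^6$,
$$\|\Delta\theta\|_q\lesssim\|\rho\dot\theta\|_q+\|f\|_6\lesssim t^{-s/2}\big(\|\sqrt\rho\dot\theta\|+\|\sqrt t\dot\theta\|_{H^1}\big)+\|\nabla U\|_\infty .$$
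The right side is integrable, so
$$\theta\in L^1W^{2,q}.\tag{5.3}$$

The next lemma turns (5.2) and (5.3) into a bound for $\rho$ in $L^\infty W^{2,q}$. It allows vacuum and uses none of the preceding lemmas.

**Lemma 5.** *Let $3<p\le6$. Suppose a solution of (1.1)–(1.2) has $\rho,\theta\ge0$, $u_t\in L^2L^2$, and*
$$\rho_0\in W^{2,p},\qquad\rho,U\in C([0,T];W^{1,p}),\qquad V\in L^1W^{2,p}.$$
*Then $\rho\in C([0,T];W^{2,p})$, with a bound depending only on the displayed norms.*

*Proof.* Write $\rho u=\nabla\psi+z$, where $\psi=\mathcal N(\rho u)\in C([0,T];W^{2,p})$ and $z$ is tangent and divergence-free. Since $\rho\dot u=(\rho u)^\cdot+\rho u\operatorname{div}u$,
$$\rho\dot u=\nabla\dot\psi+z_t+\operatorname{curl}(z\times u)+X,\qquad X=z\cdot\nabla u+\nabla\psi\operatorname{div}u-\partial_j\psi\,\nabla u^j .$$
The fields $z\times u$ and $\operatorname{curl}u$ are normal on $\partial\Omega$. So $\mathcal N$ annihilates their curls, as well as $z_t$. Applying $\mathcal N$ to the momentum equation gives
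$$\beta\operatorname{div}u-(P-\bar P)=\dot\psi+k,\qquad k=\mathcal N(X-J\times H)-\overline{u\cdot\nabla\psi}.$$
Since $W^{1,p}$ is an algebra, $k\in L^1W^{2,p}$.

It follows that $r=\rho e^{\psi/\beta}$ solves the Bernoulli equation
$$\dot r=a_1r-a_2r^2,\qquad a_1=(\bar P-k)/\beta,\qquad a_2=R\theta e^{-\psi/\beta}/\beta\ge0,$$
with $a_1,a_2\in L^1W^{2,p}$. Integrating along trajectories,
$$r=\frac{r_1e^{r_2}}{1+r_1r_3},\qquad\text{where}\qquad\dot r_1=0,\quad\dot r_2=a_1,\quad\dot r_3=a_2e^{r_2},$$
with initial values $(r_1,r_2,r_3)=(r(0),0,0)$. By (T3), each $r_i$ lies in the algebra $C([0,T];W^{2,p})$. Since $r_1r_3\ge0$, so do $r$ and $\rho$. ∎

## 6. One linearized estimate

The map $\mathcal G$ in (2.1) is affine in $\rho$ and a quadratic polynomial in $V$. Let $\mathbb T(\cdot,\cdot)$ and $Q(\cdot,\cdot)$ be the symmetric bilinear forms of $\mathbb T$ and $Q$. Then $\mathcal G(\rho,V)-\mathcal G(\rho,V^*)=\mathcal K(V-V^*)$, where for $W=(w,h,\zeta)$
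$$\begin{aligned}
\mathcal K_1W&=\operatorname{div}\mathbb T(H+H^*,h)-\rho(u\cdot\nabla w+w\cdot\nabla u^*)-R\nabla(\rho\zeta),\\
\mathcal K_2W&=\operatorname{curl}(u\times h+w\times H^*),\\
\mathcal K_3W&=Q(U+U^*,(w,h))-R\rho(\zeta\operatorname{div}u+\theta^*\operatorname{div}w)-c_v\rho(u\cdot\nabla\zeta+w\cdot\nabla\theta^*).
\end{aligned}$$
For $V^*=V$, the operator $\mathcal K$ is $\partial_V\mathcal G$. The derivative of $\mathcal G-\mathfrak mV_t$ with respect to $\rho$, in the direction $\xi$, is
$$\mathcal P\xi=-\xi\mathcal D-(R\nabla(\xi\theta),0,0),\qquad\mathcal D=(\dot u,\ 0,\ c_v\dot\theta+R\theta\operatorname{div}u).$$
It satisfies
$$\|\mathcal P\xi\|_{\mathcal V'}\lesssim\|\xi\|(\|\mathcal D\|_3+\|\theta\|_\infty).\tag{6.1}$$

**Lemma 6.** *Let $\rho\ge0$, with $\bar\rho=1$, solve the continuity equation with velocity $u$. Assume that $U,U^*$ take values in $\mathcal U$, and that $\|\rho\|_\infty$, $\|U\|_{H^2}$, $\|U^*\|_{H^2}$ and $\|\theta^*\|_{H^1}$ are bounded. Let $W(t)\in\mathcal V$ solve*
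$$\mathfrak mW_t+j\,\mathfrak m_tW+\mathcal AW=\mathcal KW+\mathcal F,\qquad j\in\{0,2\},$$
*and be regular enough to be used as a test function. Then, for a small constant $\omega>0$, the energy $\mathcal E(W)=\|\sqrt\rho w\|^2+\|h\|^2+\omega c_v\|\sqrt\rho\zeta\|^2$ satisfies*
$$\mathcal E(W)'+c\|W\|_{H^1}^2\lesssim\mathcal E(W)+\|\mathcal F\|_{\mathcal V'}^2 .$$

*Proof.* First, $|\int\rho_t\varphi^2|=2|\int\rho\varphi\,u\cdot\nabla\varphi|\lesssim\|\sqrt\rho\varphi\|\|\nabla\varphi\|$. Next, integrate by parts the first and last terms of $\mathcal K_1$. The assumed bounds control $U,U^*$ in $L^\infty\cap W^{1,3}$, so
$$|\langle\mathcal K_1W,w\rangle|+|\langle\mathcal K_2W,h\rangle|\lesssim\|\sqrt{\mathfrak m}W\|\|(w,h)\|_{H^1},$$
$$|\langle\mathcal K_3W,\zeta\rangle|\lesssim\big(\|\sqrt\rho\zeta\|+\|(w,h)\|_{H^1}\big)\|\zeta\|_{H^1}.$$
Test the equation by $(w,h,\omega\zeta)$ and use (T1), (2.2) and Young's inequality. The term $C\omega\|(w,h)\|_{H^1}^2$ is absorbed when $\omega$ is small. ∎

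**Higher regularity.** Return to the regular solution. Fix $\tau>0$, work on $[\tau,T]$, and let constants depend on $\tau$. Put $X=(1+\|V_t\|_{H^1}^2)^{1/2}$. By §5 and the continuity equation,
$$X\in L^2(\tau,T),\qquad\|V\|_{H^2}+\|\rho_t\|_{H^1}\lesssim1,\qquad\|\rho_{tt}\|+\|\mathcal D\|_6\lesssim X.$$

Differentiating (2.1) gives $\mathfrak mV_{tt}+\mathcal AV_t=\mathcal KV_t+\mathcal P\rho_t$, with $V^*=V$. The right side is $\lesssim X$ in $L^{3/2}$, and $\lesssim X+\|V_t\|_{W^{1,3}}$ in $L^2$. Testing by $V_{tt}$ gives the first of the following bounds. The second follows from (T1) and interpolation:
$$\|\sqrt{\mathfrak m}V_{tt}\|^2\lesssim X\|V_{tt}\|_{H^1},\qquad\|V_t\|_{H^2}\lesssim\|\sqrt{\mathfrak m}V_{tt}\|+X.\tag{6.2}$$

Differentiating again shows that $W=V_{tt}$ satisfies the equation of Lemma 6, with $j=2$ and
$$\mathcal F=\mathcal P\rho_{tt}+2\partial_\rho\partial_V\mathcal G[\rho_t,V_t]+\partial_V^2\mathcal G[V_t,V_t].$$
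We bound the three terms in $\mathcal V'$.

- The first is $\lesssim X^2$, by (6.1).
- The second is $(-2R\nabla(\rho_t\theta_t),0,0)+O\big(|\rho_t|(|V_t||\nabla V|+|V||\nabla V_t|)\big)$, so it is $\lesssim X$.
- The third is $O\big((|V_t|+|\nabla V_t|)|\nabla V_t|\big)$, so it is $\lesssim X\|V_t\|_{H^2}$.

Let $y=\mathcal E(V_{tt})+X^2$. Lemma 6, (6.2) and $(X^2)'\le2X\|V_{tt}\|_{H^1}$ give
$$y'+c\|V_{tt}\|_{H^1}^2\lesssim X^2y .$$
Multiply by $(t-\tau)^2$. By (6.2), the extra term $2(t-\tau)y$ is at most $\frac c2(t-\tau)^2\|V_{tt}\|^2_{H^1}+CX^2$. Since $X^2$ is integrable and $\tau$ is arbitrary, Gronwall's inequality and (6.2) give
$$V_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1)\qquad\text{for every }\tau>0.\tag{6.3}$$

Thus $\mathfrak mV_t$ is bounded in $H^2\subset W^{1,6}$. Applying (T1) to $\mathcal AV=\mathcal G-\mathfrak mV_t$ gives successively, uniformly on $[\tau,T]$,
$$U\in W^{2,6},\qquad\theta\in H^3,\qquad U\in W^{3,q},\qquad H,\theta\in H^4.\tag{6.4}$$

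## 7. Proof of the theorem

**Regular solutions with data as in §3 are global.** On a bounded time interval, (5.2) bounds $\|\rho\|_{W^{1,6}}$ and $\int\|\operatorname{div}u\|_\infty dt$. The latter keeps $\rho$ bounded away from zero. By (6.4), $\|V\|_{W^{2,6}}$ is bounded away from $t=0$. Lemma 1 therefore continues the solution beyond any finite time.

**Approximation.** For small $\delta>0$, choose a smooth $\rho_0^\delta$ of mean one within $\delta^2$ of $(\rho_0+\delta)/(1+\delta)$ in $W^{2,q}$. Then $(\rho_0+\delta)/2\le\rho_0^\delta<\hat\rho$.

Let $V_0^\delta=e^{-s\mathcal A}V_0$, with $s>0$ so small that $\|U_0^\delta-U_0\|_{H^2}+\|\theta_0^\delta-\theta_0\|_{H^1}\le\delta$. These data are smooth and satisfy (1.2). The semigroup preserves $\operatorname{div}H=0$ and $\theta\ge0$, by the tests used in §8. The left side of (1.3) changes by $O(\delta)$ in $L^2$, so $\|g^\delta\|\le\sqrt2\|g\|+O(\sqrt\delta)$. Also, $E_0^\delta\le\varepsilon$ and $\|\nabla U_0^\delta\|\le2M$.

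The corresponding global regular solutions thus satisfy the bounds of §3–6 uniformly in $\delta$. In addition, $\rho\theta$ is bounded in $L^\infty H^1$, and $(\rho\theta)_t=\rho\dot\theta-\operatorname{div}(\rho\theta u)$ is bounded in $L^2L^2$. By the Aubin–Lions lemma, along a subsequence and for all $0<\tau<T$ and $p<6$:

- $\rho$ converges in $C([0,T];C^1(\overline\Omega))$;
- $U$ converges in $C([0,T];W^{1,p})$, and $\rho\theta$ in $C([0,T];L^2)$;
- $V$ converges in $C([\tau,T];C^2(\overline\Omega))$, and $\theta$ in $C([\tau,T];W^{3,p})$.

The limit solves (1.1)–(1.2), attains the initial data, and inherits all the bounds by lower semicontinuity. Lemma 5 gives $\rho\in C([0,T];W^{2,q})$. From $H\in L^2H^3$ and $H_t\in L^2H^1$ we get $H\in C([0,T];H^2)$. This proves (1.4), which makes the solution classical for $t>0$.

By (4.8), $\Theta$ converges exponentially to some $\theta_\infty\ge1/2$. Then (1.5) follows from (4.8), after interpolating $\rho-1$ between $L^2$ and $L^\infty$.

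**Uniqueness.** Let $(\rho^*,V^*)$ be the solution just constructed, and let $(\rho,V)$ be any solution in the class of the theorem with the same data. Put $\xi=\rho-\rho^*$ and $W=(w,h,\zeta)=V-V^*$. Then
$$\xi_t+\operatorname{div}(\xi u^*)=-\operatorname{div}(\rho w),\qquad\mathfrak mW_t+\mathcal AW=\mathcal KW+\mathcal P^*\xi,$$
where $\mathcal P^*$ is formed from $V^*$. Since $\operatorname{div}u^*\in L^1L^\infty$, we have $\|\xi(t)\|\lesssim\int_0^t\|w\|_{H^1}$. Lemma 6 and (6.1) give
$$\mathcal E(W)'+c\|W\|_{H^1}^2\lesssim\mathcal E(W)+t\big(\|\mathcal D^*\|_3^2+\|\theta^*\|_\infty^2\big)\int_0^t\|w\|_{H^1}^2 .$$
The coefficient of the last integral is integrable on $(0,T)$ by (5.1). Gronwall's inequality for $\mathcal E(W)+c\int_0^t\|w\|_{H^1}^2$ therefore gives $W=0$ and $\xi=0$, provided that $\mathcal E(W)\to0$ as $t\to0$.

Only the term $\|\sqrt\rho\zeta\|$ needs an argument. We have
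$$c_v\rho\dot\zeta-\kappa\Delta\zeta=\tilde f:=f-f^*-c_v\xi(\theta^*_t+u^*\cdot\nabla\theta^*)-c_v\rho w\cdot\nabla\theta^* .$$
The momentum equation and (1.4) give $\nabla P\in L^2L^2$, and $\int P$ is bounded. Also $\|\xi\|\lesssim t$. With (5.1), these facts give $\tilde f\in L^2L^{6/5}$.

Let $\phi_k(0)=0$ and $\phi_k'(s)=\max(-k,\min(s,k))$, so that $\frac12\phi_k'(s)^2\le\phi_k(s)\le k|s|$. Testing by $\phi_k'(\zeta)$ and using (2.2) gives, uniformly in $k$,
$$\tfrac d{dt}\int\rho\phi_k(\zeta)\lesssim\|\tilde f\|_{6/5}^2+\int\rho\phi_k(\zeta).$$
As $t\to0$, $\rho\zeta=\rho\theta-\rho^*\theta^*-\xi\theta^*\to0$ in $L^1$, so $\int\rho\phi_k(\zeta)\to0$. Integrating and letting $k\to\infty$ gives $\|\sqrt\rho\zeta(t)\|^2\lesssim\int_0^t\|\tilde f\|_{6/5}^2$, which tends to zero. ∎

## 8. Proof of Lemma 1

Constants in this section may depend on $\inf\rho_0$.

*Existence.* Let $\mathcal B$ be the set of $\tilde V\in\mathbb E(0,T)$ that satisfy (1.2), $\tilde V(0)=V_0$ and $\|\tilde V-V_0\|_{\mathbb E}\le1$. It is convex and compact in $C([0,T];C^1(\overline\Omega))$.

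Given $\tilde V\in\mathcal B$, solve the continuity equation with velocity $\tilde u$. By (T3), applied to $\ln\rho$, the norms $\|\rho\|_{W^{1,6}}$, $\|1/\rho\|_\infty$ and $\|\rho_t\|_6$ are bounded uniformly for $T\le1$. Hence $\rho$ has a uniform modulus of continuity, and $\mathcal G(\rho,\tilde V)$ is bounded in $L^\infty L^6$.

By (T4), the solution of $\mathfrak mV_t+\mathcal AV=\mathcal G(\rho,\tilde V)$ with $V(0)=V_0$ satisfies $\|V-V_0\|_{\mathbb E}\le CT^{1/6}$. So $\tilde V\mapsto V$ maps $\mathcal B$ into itself for small $T$. The map is continuous, by compactness and uniqueness for the two linear problems. Schauder's theorem gives a fixed point.

Testing the equation for $H$ by $\nabla\mathcal NH$ gives $\frac12\frac d{dt}\|\nabla\mathcal NH\|^2+\nu\|\operatorname{div}H\|^2=0$, so $\operatorname{div}H=0$. Testing the temperature equation by $\min(\theta,0)$ gives $\theta\ge0$, because $Q\ge0$ and $\operatorname{div}u$ is bounded.

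*Regularity.* Lemma 5 gives $\rho\in C([0,T];W^{2,6})$. Thus $\rho,\nabla\rho,\rho_t,V,\nabla V$ are bounded, and $\nabla\rho_t\in L^6L^6$. Let $D_s$ be the difference quotient in time, and let $\chi(t)$ be a cutoff vanishing near $0$.

The function $W=D_sV$ is bounded in $L^6L^6$. Since $\mathcal G$ is a polynomial in $\rho,\nabla\rho,V,\nabla V$,
$$\mathfrak mW_t+\mathcal AW=O(|\nabla W|)+\text{terms bounded in }L^6L^6 .$$
Apply (T4) to $\chi W$ and absorb $\chi\nabla W$ by interpolation. Letting $s\to0$ gives $V_t\in\mathbb E(\tau,T)$. In particular, away from $t=0$, the functions $V_t$ and $\nabla V_t$ are bounded and $\rho_{tt}\in L^\infty L^6$.

Next, $W=D_sV_t$ is bounded in $L^2L^2$ away from $t=0$, and so is $D_sP_t$. There
$$\mathfrak mW_t+\mathcal AW=O(|\nabla W|)-(\nabla D_sP_t,0,0)+\text{terms bounded in }L^2L^2 .$$
Testing by $\chi^2W$ bounds $\chi W$ in $L^2H^1$. Hence $V_{tt}\in L^2(\tau,T;\mathcal V)$, and the equation gives $V_{ttt}\in L^2(\tau,T;\mathcal V')$.

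*The initial time.* Let $\mathcal G_U$ denote the first two components of $\mathcal G$. Testing $mU_t+A(U-U_0)=\mathcal G_U-AU_0$ by $U_t$ gives
$$\int_0^t\|\sqrt mU_t\|^2\le\int_0^t\|m^{-1/2}(\mathcal G_U-AU_0)\|^2 .$$
The integrand on the right is continuous in time. At $t=0$ it equals
$$\|g+\sqrt{\rho_0}\,u_0\cdot\nabla u_0\|^2+\|\nu\Delta H_0+\operatorname{curl}(u_0\times H_0)\|^2.$$
Dividing by $t$ and letting $t\to0$ proves the last assertion, with a bound independent of $\inf\rho_0$. ∎

## References

1. S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, *Comm. Pure Appl. Math.* 17 (1964), 35–92.
2. G. Cai, J. Li, Existence and exponential growth of global classical solutions to the compressible Navier–Stokes equations with slip boundary conditions in 3D bounded domains, *Indiana Univ. Math. J.* 72 (2023), 2491–2546.
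3. Y. Chen, Y. Chen, X. Wang, Global well-posedness of full compressible magnetohydrodynamic system in 3D bounded domains with large oscillations and vacuum, arXiv:2208.04480.
4. Y. Chen, B. Huang, X. Shi, Global strong solutions to the compressible magnetohydrodynamic equations with slip boundary conditions in 3D bounded domains, arXiv:2102.07341.
5. B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier–Stokes equations, *Comm. Partial Differential Equations* 22 (1997), 977–1008.
6. X. Fan, S. Jiang, J. Li, B. Lü, Global dynamics of large smooth solutions to the two-dimensional compressible Navier–Stokes system with Navier-slip boundary conditions, arXiv:2611.20264.
7. D. Hoff, Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data, *J. Differential Equations* 120 (1995), 215–254.
8. X. Huang, J. Li, Global classical and weak solutions to the three-dimensional full compressible Navier–Stokes system with vacuum and large oscillations, *Arch. Ration. Mech. Anal.* 227 (2018), 995–1059.
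9. X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier–Stokes equations, *Comm. Pure Appl. Math.* 65 (2012), 549–585.
10. Jinkai Li, Global small solutions of heat conductive compressible Navier–Stokes equations with vacuum: smallness on scaling invariant quantity, arXiv:1906.08712.
11. J. Li, B. Lü, X. Wang, Global existence of classical solutions to full compressible Navier–Stokes system with large oscillations and vacuum in 3D bounded domains, arXiv:2207.00441.
12. A. Novotný, I. Straškraba, *Introduction to the Mathematical Theory of Compressible Flow*, Oxford University Press, 2004, Lemma 4.27.
13. V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, *Proc. Steklov Inst. Math.* 83 (1965). See also O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968, Chapter VII, §10.
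14. Y. Sun, C. Wang, Z. Zhang, A Beale–Kato–Majda blow-up criterion for the 3-D compressible Navier–Stokes equations, *J. Math. Pures Appl.* 95 (2011), 36–47.
15. W. von Wahl, Estimating ∇u by div u and curl u, *Math. Methods Appl. Sci.* 15 (1992), 123–143.
16. L. Xu, X. Zhong, Global well-posedness for the compressible Navier–Stokes equations in 3D bounded domains under a new smallness condition, arXiv:2610.23091.
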